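\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}

\title{Dynamic edge coloring in constant time when $\Delta\ge\poly(1/\eps)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much a proper $(1+\eps)\Delta$-edge coloring has to change when
an edge is inserted into or deleted from a graph of maximum degree at most
$\Delta$.

First, we maintain such a coloring against an oblivious adversary in expected
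time $\poly(1/\eps)$ per update whenever $\Delta\ge\poly(1/\eps)$.
Bhattacharya, Costa, Panski and Solomon (SODA, 2024) obtained constant update
time provided that $\Delta$ is at least a large power of $\log n$. Our result
removes the dependence on $n$ from this condition.

Next, we give a static $(1+\eps)\Delta$-edge coloring algorithm whose
worst-case sensitivity is $\poly(1/\eps)$ in the same range of parameters.

Both results use a deterministic repair lemma, which fixes a partial coloring
at an arbitrary set of vertices by recoloring only within distance $O(1/\eps)$
of that set.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Vizing's theorem~\cite{Viz64} states that a simple graph of maximum degree
$\Delta$ has a proper edge coloring with $\Delta+1$ colors. In the dynamic
version of the problem, an $n$-vertex graph undergoes edge insertions and
deletions, its degrees stay at most $\Delta$, and a proper coloring must be
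kept at all times. With $2\Delta-1$ colors no edge ever needs to be recolored,
and an update can be handled deterministically in time
$O(\log\Delta)$~\cite{BCHN18}. With $(2+\eps)\Delta$ colors, trying random
colors takes expected time $O(1/\eps)$. Below $2\Delta-1$ colors an insertion
may force other edges to change. Duan, He and Zhang~\cite{DHZ19} maintained a
$(1+\eps)\Delta$-coloring in time $\poly(\log n,1/\eps)$ when
$\Delta=\Omega(\eps^{-2}\log^2n)$, and Christiansen~\cite{Chr23} obtained
polylogarithmic time without this restriction.

Bhattacharya, Costa, Panski and Solomon~\cite{BCPS24} asked whether the update
time can be a constant for fixed $\eps$. They gave an algorithm with expected
update time $\poly(1/\eps)$ against an oblivious adversary, provided that
$\Delta\ge(\log n/\eps)^{\poly(1/\eps)}$. For the static problem, linear time
is now known with no lower bound on $\Delta$ in terms of $n$~\cite{BD24}. To our
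knowledge the dynamic question has remained open for smaller degrees, and in
particular for graphs whose degree is a large constant. We answer it
affirmatively.

\begin{theorem}[Informal]\label{thm:dynamic-informal}
If $\Delta\ge\poly(1/\eps)$, then a proper $(1+\eps)\Delta$-edge coloring of a
dynamic graph can be maintained against an oblivious adversary in expected time
$\poly(1/\eps)$ per update.
\end{theorem}

The bound holds for each individual update, and the coloring is always proper.
For constant $\Delta$, no such bound is possible for an algorithm that starts
from an arbitrary coloring. Chang, He, Li, Pettie and Uitto~\cite{CHLPU20}
constructed partial $(1+\eps)\Delta$-colorings with one uncolored edge that
cannot be completed without recoloring $\Omega(\log n)$ edges. An algorithm
therefore has to control which coloring it is in.

We then consider the sensitivity of edge coloring, that is, the Wasserstein
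distance between the outputs of a randomized algorithm on two graphs that
differ in one edge~\cite{VY21,YZ21}.

\begin{theorem}[Informal]\label{thm:sens-informal}
If $\Delta\ge\poly(1/\eps)$, then there is a $(1+\eps)\Delta$-edge coloring
algorithm with worst-case sensitivity $\poly(1/\eps)$.
\end{theorem}

\subsection{Technical contribution}

Our algorithm has the same outline as that of~\cite{BCPS24}. It splits the
edges at random into graphs of constant degree, an idea that goes back
to~\cite{KS87}. It colors most edges of each piece by the nibble
method~\cite{Rod85,DGP98}, and it uses a small reserve palette for the rest.
In~\cite{BCPS24}, the large degree makes the pieces locally tree-like, and it
makes a union bound over all vertices possible. Neither is available here.

\paragraph{Counting discrepancies in the nibble}
We couple two runs of the nibble on graphs that differ in one edge. Our version
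uses equalizing coins and a cap on degrees, as is common in the
literature~\cite{Kah96,AKS97}. The cap holds deterministically. As a result,
the expected number of discrepancies grows by a factor of at most $1+5\eta$ in
a round of intensity $\eta$, whatever the two current states are. The argument
allows short cycles, and it gives a bound polynomial in $1/\eps$.

\paragraph{Repair along a ramp}
When $\Delta$ is small compared with $\log n$, some vertices will have too many
uncolored edges. The static distributed algorithm of~\cite{CHLPU20} avoids
such vertices by the Lov\'asz local lemma. We leave the random choices
untouched and correct the outcome deterministically. At a bad vertex we erase
all colors. At distance $j$ from the bad vertices we erase only the colors
below a threshold that decreases linearly in $j$. The erased edges can then be
recolored so that all conflicts at a vertex lie in a band of $O(\eps\Delta)$
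colors. This is the main new ingredient.

\paragraph{Paying for the repair}
The radius of the repair is $O(1/\eps)$, however many bad vertices there are.
A vertex is bad with probability $\exp(-\Delta\cdot\eps^{O(1)})$, and this
event depends only on a ball of radius $\poly(1/\eps)$. The shattering argument
of Beck and Alon~\cite{Bec91,Alo91} then shows that the repair adds only $O(1)$
to the expected cost of an update.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model and the parameters.
Section~\ref{sec:nibble} analyzes the nibble on graphs of constant degree, and
Section~\ref{sec:repair} proves the repair lemma. The dynamic algorithm is in
Section~\ref{sec:dynamic}, and the sensitivity bound is in
Section~\ref{sec:sens}.

\section{Preliminaries}\label{sec:prelim}

All graphs are simple, and $[k]=\{1,\dots,k\}$. A \emph{partial coloring}
assigns colors to some of the edges so that adjacent edges have different
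colors. The other edges are \emph{blank}.

\subsection{Dynamic algorithms and sensitivity}

The vertex set is $[n]$ and the graph is initially empty. An update inserts or
deletes one edge. The adversary is \emph{oblivious}: the sequence of updates is
fixed in advance. The algorithm knows a bound $\Delta$ on the degrees of all
graphs in the sequence, and it stores the color of every edge explicitly. We
use a word RAM with words of $O(\log(n\Delta))$ bits, on which drawing a uniform
integer and accessing a hash table take expected time $O(1)$.

\begin{definition}[Sensitivity]
For colorings $\sigma$ of $G$ and $\sigma'$ of $G-e$, let $d(\sigma,\sigma')$
be the number of edges on which they differ, where $e$ counts as one. A
randomized algorithm has \emph{sensitivity} at most $S$ if, for every graph $G$
of maximum degree at most $\Delta$ and every edge $e$ of $G$, its outputs
$\sigma$ on $G$ and $\sigma'$ on $G-e$ can be coupled so that
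$\E\,d(\sigma,\sigma')\le S$.
\end{definition}

\subsection{Standard tools}

Besides the Chernoff bound, we use the following facts.

\begin{proposition}[\cite{McD89}]\label{prop:mcd}
Let $Y$ be a function of $m$ independent variables, and suppose that changing
one variable changes $Y$ by at most $c$. Then
$\Pr[Y\ge\E Y+t]\le\exp(-2t^2/(mc^2))$ for all $t>0$.
\end{proposition}

\begin{proposition}[\cite{GLSS15}]\label{prop:readk}
Let $Y$ be a sum of at most $m$ functions with values in $\{0,1\}$ of a family
of independent variables, and suppose that each variable is read by at most $k$
of the functions. Then $\Pr[Y\ge\E Y+t]\le\exp(-2t^2/(km))$ for all $t>0$.
\end{proposition}

\begin{proposition}[see \cite{BCKL13}]\label{prop:trees}
In a graph of maximum degree at most $\Lambda$, a given vertex lies in at most
$(\ee\Lambda)^k$ connected vertex sets of size $k+1$.
\end{proposition}

\begin{proposition}[\cite{Viz64,MG92}]\label{prop:vizing}
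A graph of maximum degree at most $d$ can be properly edge colored with $d+1$
colors in deterministic polynomial time.
\end{proposition}

\subsection{Parameters}

Throughout, $\gamma>0$ is smaller than a sufficiently small absolute constant,
and $\Delta\ge\gamma^{-33}$. We set
\[
T=\lceil\gamma^{-2}\rceil,\qquad \eta=1/T,\qquad D=T^7,\qquad
R=\lceil T\ln T\rceil,
\]
\[
K=\lceil(1+\gamma)\Delta/D\rceil,\qquad q=KD,\qquad h=\lceil5\gamma\Delta\rceil .
\]
Thus $\Delta\le q\le(1+2\gamma)\Delta$ and $h(h-1)\ge\Delta$. We will use
$q+70h\le(1+400\gamma)\Delta$ colors. All implied constants are absolute.

\section{The nibble on graphs of constant degree}\label{sec:nibble}

In this section $H$ is a graph of maximum degree at most $D$. We construct a
random partial coloring of $H$ with colors in $[D]$.

\subsection{The process}

The \emph{nodes} are the edges of $H$ and the pairs $(v,c)$, where $v$ is a
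vertex and $c\in[D]$. For each edge $e=uv$ and each $c\in[D]$ there is a
\emph{triple} $\{e,(u,c),(v,c)\}$. A family of disjoint triples is the same as
a partial coloring. Every node lies in at most $D$ triples. Since $H$ is
simple, two distinct nodes lie in at most one common triple. If they do, we say
that they are at distance one, and this defines the distance between nodes.

For a set $L$ of nodes, let $\deg_L(w)$ be the number of triples that contain
$w$ and are contained in $L$. Put
\[
\beta=1-2\eta+6\eta^2,\qquad d_i=\lceil\beta^iD\rceil,\qquad p_i=\eta/d_i .
\]
We have $(1-\eta)^2\le\beta\le(1-\eta)^2(1+6\eta^2)$ and
$(1-\eta)^{2R}\ge1/(2T^2)$. Hence
\begin{equation}\label{eq:di}
T^5/2\le\beta^iD\le d_i\le D\qquad(0\le i\le R).
\end{equation}

Let $L_0$ be the set of all nodes. In round $i=0,\dots,R-1$, every triple has
one coin and every node has $d_i$ coins, numbered $1,\dots,d_i$. All coins are
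independent, and those of round $i$ show heads with probability $p_i$. A triple
is \emph{live} in round $i$ if it is contained in $L_i$. The round has three
steps.
\begin{enumerate}
\item A live triple is \emph{active} if its coin shows heads. An active triple
is \emph{selected} if it is disjoint from all other active triples.
\item A node $w\in L_i$ is \emph{hit} if it lies in an active triple, or if one
of its own coins with number greater than $\deg_{L_i}(w)$ shows heads. Let
$L_i^-$ be the set of nodes of $L_i$ that are not hit.
\item A node $w\in L_i^-$ is \emph{overloaded} if $\deg_{L_i^-}(w)>d_{i+1}$.
Let $L_{i+1}$ be the set of nodes of $L_i^-$ that are not overloaded.
\end{enumerate}
The nodes of a selected triple are hit, so the triples selected in all rounds
are disjoint. They form the output.

We record three properties. First, $\deg_{L_i}(w)\le d_i$ always holds. Second,
given $L_i$, a node $w\in L_i$ avoids being hit if and only if $d_i$ specific
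coins show tails. We say that $w$ \emph{watches} these coins. Third, given the
coins, both the membership of $w$ in $L_{i+1}$ and the selection in round $i$
of the triples containing $w$ are determined by the restriction of $L_i$ to the
nodes within distance two of $w$.

\subsection{Marginal bounds}

\begin{lemma}\label{lem:overload}
Given $L_i$, every node is overloaded in round $i$ with probability at most
$\tau=\ee^{-T/3}$.
\end{lemma}

\begin{proof}
Fix $w\in L_i$. Let $Y$ be the number of live triples $\{w,x,y\}$ for which
neither $x$ nor $y$ is hit. Then $\deg_{L_i^-}(w)\le Y$. The nodes $x$ and $y$
watch exactly one common coin, and $p_i\le\eta^2$. Therefore
\[
\E Y\le d_i(1-p_i)^{2d_i-1}\le d_i\,\ee^{-2\eta}(1+2\eta^2)
\le(1-2\eta+4\eta^2)\,d_i .
\]
On the other hand, $d_i\ge T^2$ gives
$d_{i+1}\ge\beta(d_i-1)\ge(1-2\eta+5\eta^2)\,d_i$.

The pairs $\{x,y\}$ of different triples through $w$ are disjoint, so each coin
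is read by at most three terms of $Y$. By Proposition~\ref{prop:readk}
and~\eqref{eq:di},
\[
\Pr[Y>d_{i+1}]\le\exp(-2\eta^4d_i/3)\le\ee^{-T/3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
Every edge of $H$ is blank with probability at most $\gamma$.
\end{lemma}

\begin{proof}
Fix an edge $e$ and one of the $D$ triples containing it. If this triple is
live in round $i$, then by Lemma~\ref{lem:overload} it is contained in
$L_{i+1}$ with probability at least
\[
(1-p_i)^{3d_i}-3\tau\ge(1-\eta)^3-3\tau\ge(1-\eta)^3(1-\eta^2).
\]
A live triple meets fewer than $3d_i$ other live triples, so it is selected
with probability at least $p_i(1-3\eta)$. At most one triple containing $e$ is
ever selected, and
$d_i\le(1+\eta^2)(1-\eta)^{2i}(1+6\eta^2)^iD$. Thus $e$ is colored with
probability at least
\begin{align*}
\sum_{i<R}D(1-\eta)^{3i}(1-\eta^2)^i\,\frac{\eta}{d_i}\,(1-3\eta)
&\ge\frac{(1-3\eta)(1-\eta^2)^R}{(1+\eta^2)(1+6\eta^2)^R}
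\sum_{i<R}\eta(1-\eta)^i\\
&\ge\bigl(1-O(\eta\ln T)\bigr)(1-1/T).
\end{align*}
This is at least $1-\gamma$, because $\eta\ln T=O(\gamma^2\ln(1/\gamma))$.
\end{proof}

\subsection{Growth of discrepancies}

Let $H'=H+e$ also have maximum degree at most $D$. We run the process on $H$
and on $H'$ with the same coins. Both runs can be viewed on the nodes and
triples of $H'$, where the run on $H$ starts with $e\notin L_0$. Let $L_i$ and
$L_i'$ be the sets in the two runs, and let $N_i=|L_i\triangle L_i'|$. Then
$N_0=1$.

\begin{lemma}\label{lem:growth}
For $0\le i<R$, we have $\E[N_{i+1}\mid L_i,L_i']\le(1+5\eta)N_i$.
\end{lemma}

\begin{proof}
A node of $L_{i+1}\triangle L_{i+1}'$ either belongs to $L_i\triangle L_i'$, or
belongs to $L_i\cap L_i'$ and is hit in exactly one run, or is overloaded in
exactly one run. There are at most $N_i$ nodes of the first kind.

Call a triple \emph{unbalanced} if it is live in exactly one run. Such a triple
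contains a node that is present only in that run. Hence there are at most
$d_iN_i$ unbalanced triples, and each has at most two nodes in $L_i\cap L_i'$.
For $w\in L_i\cap L_i'$, let $m_w$ be the number of unbalanced triples
containing $w$, so that $\sum_wm_w\le2d_iN_i$. The two degrees of $w$ differ by
at most $m_w$. Thus at most $2m_w$ coins are watched by $w$ in exactly one run.
If $w$ is hit in exactly one run, then one of these coins shows heads. The
expected number of nodes of the second kind is therefore at most
$2p_i\sum_wm_w\le4\eta N_i$.

A node of the third kind lies within distance two of $L_i\triangle L_i'$, so
there are at most $7D^2N_i$ candidates. By Lemma~\ref{lem:overload}, each is
overloaded in at least one run with probability at most $2\tau$. The lemma
follows since $14D^2\tau\le\eta$.
\end{proof}

\begin{corollary}\label{cor:nibble-update}
Suppose that $H$ and $H'$ do not depend on the coins. Given the sets $L_i$ and
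the selected triples for one of the two graphs, those for the other can be
computed in expected time $\poly(1/\gamma)$.
\end{corollary}

\begin{proof}
We treat the rounds in order. Given the list $L_i\triangle L_i'$, we redo round
$i$ at the nodes within distance two of it. This yields the changes in the
selected triples and the list $L_{i+1}\triangle L_{i+1}'$, in time
$(1+N_i)\poly(D)$. By Lemma~\ref{lem:growth},
$\E N_i\le\ee^{5\eta R}=O(T^5)$. The nodes $(v,c)$ of an isolated vertex $v$
need not be stored. Their membership in each $L_i$ depends only on their own
coins, and it is computed when $v$ receives an edge.
\end{proof}

\section{Repairing a partial coloring within distance $O(1/\eps)$}
\label{sec:repair}

This section is deterministic. Let $G$ have maximum degree at most $\Delta$,
and let $\varphi$ be any partial coloring of $G$ with colors in $[q]$. A vertex
is \emph{bad} if it has more than $h$ blank edges. Let $B$ be the set of bad
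vertices, and put $\ell=\lceil q/h\rceil\le1/\gamma$.

\begin{lemma}[Repair lemma]\label{lem:repair}
There is a partial coloring $\psi$ of $G$ with colors in $[q]$ in which every
vertex has at most $7h$ blank edges. It differs from $\varphi$ only on edges
with both ends within distance $\ell$ of $B$.
\end{lemma}

We need a coloring in which edges between vertices of small degree receive
small colors. Christiansen~\cite{Chr23} proved that the next bound holds with
$1$ in place of $2h$. The weak form has a short proof, which we include.

\begin{lemma}\label{lem:local-vizing}
Given a graph $F$ of maximum degree at most $\Delta$, one can find a proper edge
coloring $\chi$ with $\chi(uv)\le\max\{\deg_F(u),\deg_F(v)\}+2h$ for every edge
$uv$, in deterministic time polynomial in $\Delta$ and the size of $F$.
\end{lemma}

\begin{proof}
We remove edges in stages $i=h,h-1,\dots,1$. Before stage $i$, the remaining
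graph will have maximum degree at most $i(h-1)$. This holds for $i=h$.

In stage $i$, call a vertex \emph{high} if its remaining degree exceeds
$(i-1)(h-1)$. By Proposition~\ref{prop:vizing}, the remaining edges with a high
end can be split into $i(h-1)+1$ matchings. We remove $h$ of these matchings
and give them the colors $(i-1)h+1,\dots,ih$. A high vertex keeps at most
$i(h-1)+1-h=(i-1)(h-1)$ edges, so the degree bound holds for the next stage.
An edge removed in stage $i$ has an end of degree more than $(i-1)(h-1)$ in
$F$, and its color is at most $ih\le(i-1)(h-1)+2h$.
\end{proof}

We now define $\psi$. The \emph{threshold} of a vertex is
\[
\theta(v)=\max\{0,\;q-h\cdot\dist_G(v,B)\},
\]
with $\theta(v)=0$ if $v$ cannot reach $B$. The thresholds of adjacent vertices
differ by at most $h$, and $\theta(v)>0$ implies $\dist_G(v,B)\le\ell-1$. For
an edge $uv$, write
$\theta^+(uv)=\max\{\theta(u),\theta(v)\}$ and
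$\theta^-(uv)=\min\{\theta(u),\theta(v)\}$.

An edge $e$ is \emph{released} if $\theta^+(e)>0$ and $e$ is blank or has color
$\varphi(e)\le\theta^+(e)$. Let $F$ be the graph of released edges. We apply
Lemma~\ref{lem:local-vizing} to each connected component of $F$ separately and
call the resulting coloring $\chi$. Then
\[
\psi(e)=
\begin{cases}
\varphi(e)&\text{if $e$ is not released},\\
\chi(e)&\text{if $e$ is released and }\chi(e)\le\theta^-(e),\\
\text{blank}&\text{otherwise}.
\end{cases}
\]

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Both ends of a released edge are within distance $\ell$ of $B$. Fix a vertex
$v$. The colors that $\psi$ gives to released edges at $v$ are distinct and at
most $\theta(v)\le q$. The colors of the other edges at $v$ are distinct and
greater than $\theta(v)$. So $\psi$ is a partial coloring with colors in $[q]$.

Next, every vertex $v$ satisfies
\begin{equation}\label{eq:degF}
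\deg_F(v)\le\theta(v)+2h .
\end{equation}
If $v\in B$, this follows from $\theta(v)=q\ge\Delta$. Otherwise $v$ has at
most $h$ blank edges in $\varphi$, and its other released edges have distinct
colors that are at most $\theta(v)+h$.

By~\eqref{eq:degF} and Lemma~\ref{lem:local-vizing}, a released edge $e$ at $v$
has $\chi(e)\le\theta^+(e)+4h\le\theta(v)+5h$. If it is blank in $\psi$, then
also $\chi(e)>\theta^-(e)\ge\theta(v)-h$. Since $\chi$ is proper, there are at
most $6h$ such edges. If $v\in B$, all edges at $v$ are released. If
$v\notin B$, at most $h$ further edges at $v$ are blank.
\end{proof}

\section{Constant update time when $\Delta\ge\poly(1/\eps)$}
\label{sec:dynamic}

The precise form of Theorem~\ref{thm:dynamic-informal} is as follows.

\begin{theorem}\label{thm:dynamic}
There is an absolute constant $C$ with the following property. For all
$0<\eps<1$ and $\Delta\ge(C/\eps)^{33}$, a randomized algorithm maintains a
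proper edge coloring with at most $(1+\eps)\Delta$ colors in a dynamic graph of
maximum degree at most $\Delta$. Against an oblivious adversary, every update
takes expected time $(C/\eps)^{O(1)}$.
\end{theorem}

Since $\Delta$ is only an upper bound on the degrees, we may increase it. So
the same update time is achieved for \emph{every} $\Delta$ with
$(1+\eps)\Delta+O(\eps^{-33})$ colors. Taking $\eps=C\Delta^{-1/33}$ for large
$\Delta$ gives $\Delta+O(\Delta^{32/33})$ colors in expected time
$\poly(\Delta)$, independently of $n$.

The algorithm maintains a random partial coloring $\varphi$
(Section~\ref{sec:split}), its repair $\psi$ (Section~\ref{sec:maintain}), and
a coloring of the edges that are blank in $\psi$ (Section~\ref{sec:main}).

\subsection{Splitting the graph}\label{sec:split}

Every pair of vertices has an independent uniform \emph{class} in $[K]$. A
class is \emph{overfull} at $v$ if it contains more than $D$ edges of $G$ at
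$v$. Let $H_j$ consist of the edges of class $j$ for which $j$ is overfull at
neither end. We run the nibble on $H_1,\dots,H_K$ with independent coins and
disjoint palettes. The result is a partial coloring $\varphi$ of $G$ with
colors in $[q]$.

The \emph{seed} of a pair of vertices consists of its class and the coins of
its node and its triples. The seed of a vertex $v$ consists of the coins of the
nodes $(v,c)$ in all $K$ processes. In the analysis, all seeds are fixed before
the first update. The algorithm draws each class and each coin when it is first
needed and stores it. Thus $\varphi$ and $\psi$ are always functions of the
current graph and the seeds, and the graph is independent of the seeds.

\begin{lemma}\label{lem:local}
Let $\rho=2R+2$. The values of $\varphi$ on the edges at a vertex $v$ are
determined by the subgraph induced by the vertices within distance $\rho$ of
$v$, and by the seeds of its vertices and edges.
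\end{lemma}

\begin{proof}
We may view the nibble on $H_j$ as a process on the nodes and triples of $G$,
in which $L_0$ omits the edges outside $H_j$. The color of an edge $e$ at $v$
is determined by $L_0$ and the coins within node distance $2R$ of $e$. These
involve only vertices within distance $2R+1$ of $v$ in $G$. Whether an edge
belongs to $H_j$ is determined by the classes of the edges at its ends.
\end{proof}

\begin{lemma}\label{lem:bad}
Every vertex is bad with probability at most
$\xi=3\exp(-\gamma^2\Delta/(2D^2))$.
\end{lemma}

\begin{proof}
Fix an edge and one of its ends. The number of other edges of the same class at
that end is binomial with mean at most $\Delta/K\le D/(1+\gamma)$. By the
Chernoff bound, the class is overfull there with probability at most
$\exp(-\gamma^2D/6)\le\gamma/2$.

The number of blank edges at a vertex $v$ is at most $Y_1+Y_2+Y_3$, defined as
follows.
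\begin{enumerate}
\item $Y_1$ counts the edges at $v$ whose class is overfull at $v$. Its mean is
at most $\gamma\Delta/2$. It depends on at most $\Delta$ classes, and changing
one of them changes it by at most $D+1$. By Proposition~\ref{prop:mcd}, it
exceeds its mean by $\gamma\Delta$ with probability at most
$\exp(-2\gamma^2\Delta/(D+1)^2)$.
\item $Y_2$ counts the edges $vu$ whose class is overfull at $u$. Its mean is
at most $\gamma\Delta/2$, and the class of any edge is read by at most two of
its terms. By Proposition~\ref{prop:readk}, it exceeds its mean by
$\gamma\Delta$ with probability at most $\exp(-\gamma^2\Delta)$.
\item $Y_3$ counts the edges at $v$ that belong to some $H_j$ and are left
blank by the nibble. Given the classes, it is a sum of $K$ independent
variables in $[0,D]$, and its mean is at most $\gamma\Delta$ by
Lemma~\ref{lem:cover}. By Proposition~\ref{prop:mcd} and $KD\le2\Delta$, it
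exceeds $2\gamma\Delta$ with probability at most $\exp(-\gamma^2\Delta/D)$.
\end{enumerate}
Each of the three probabilities is at most $\xi/3$. Outside these events, $v$
has at most $5\gamma\Delta\le h$ blank edges.
\end{proof}

\begin{lemma}\label{lem:phi-update}
The coloring $\varphi$ and the set $B$ can be maintained in expected time
$\poly(1/\gamma)$ per update.
\end{lemma}

\begin{proof}
For each vertex and class, we store the list of the corresponding edges and its
length. Suppose that an edge $e$ of class $j$ is inserted. If $j$ is afterwards
overfull at neither end of $e$, then $e$ joins $H_j$ and nothing else changes.
Otherwise $e$ does not join $H_j$, and at most $2D$ edges leave it. These lie
at the ends of $e$ whose list has just reached length $D+1$. A deletion
reverses this.

Thus $H_j$ changes by at most $2D$ single-edge steps. The intermediate graphs
have maximum degree at most $D$ and do not depend on the coins. We condition on
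the classes and apply Corollary~\ref{cor:nibble-update} to each step. To
maintain $B$, we keep a counter of blank edges at each vertex.
\end{proof}

\subsection{Maintaining the repair}\label{sec:maintain}

\begin{lemma}\label{lem:psi-update}
The coloring $\psi$ can be maintained in expected time $\poly(1/\gamma)$ per
update.
\end{lemma}

\begin{proof}
We also store the positive thresholds. Consider an update of an edge $e$ that
turns $G$ into $G'$, and mark all objects after the update with a prime. Let
$u$ be an end of $e$. Distances in this proof refer to the larger of $G$ and
$G'$.

Lemma~\ref{lem:phi-update} provides the changes to $B$, and the set $Z$
consisting of $e$ and all edges on which $\varphi$ and $\varphi'$ differ. By
Lemma~\ref{lem:local}, all ends of edges in $Z$, and all vertices of
$B\triangle B'$, are within distance $\rho$ of $u$.

\medskip\noindent\emph{The fast case.}
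Suppose that $B'=B$ and that $\theta$ vanishes at all ends of edges in $Z$.
This can be tested in time $O(|Z|)$. A path from $B$ that gives a vertex a
positive threshold cannot use $e$. Otherwise, the first end of $e$ on it would
have a positive threshold in both graphs. Hence $\theta'=\theta$. No edge of
$Z$ is released before or after the update, so $F'=F$. It suffices to set
$\psi'=\varphi'$ on $Z$.

\medskip\noindent\emph{The slow case.}
Put $r=\rho+2\ell$. Let $\mathcal C$ be the set of vertices $b$ for which there
is a sequence $u=b_0,b_1,\dots,b_k=b$ with $k\ge1$, with
$b_1,\dots,b_k\in B\cup B'$, and with consecutive distances at most $r$. If the
fast case does not apply, then some vertex of $B\cup B'$ is within distance
$\rho+\ell$ of $u$, so $\mathcal C\neq\emptyset$. We find $\mathcal C$ by
breadth-first searches of radius $r$.

Let $B_0=(B\cup B')\setminus\mathcal C$. Let $U$ and $U_0$ be the sets of
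vertices within distance $\ell$ of $\mathcal C$ and of $B_0$, respectively. The
set $B_0$ is at distance more than $r$ from $\mathcal C\cup\{u\}$. Therefore
$U\cap U_0=\emptyset$, no edge of $Z$ has an end in $U_0$, and
$B_0\subseteq B\cap B'$.

It follows that the thresholds on $U$ are determined by the bad vertices in
$\mathcal C$, and that the thresholds on $U_0$ do not change. Every edge of $F$
or $F'$ lies inside $U$ or inside $U_0$, and so does every component. The
components inside $U_0$ are the same in $F$ and $F'$, and they receive the same
colors. We therefore recompute the thresholds on $U$ and the repair on the
edges inside $U$, and we set $\psi'=\varphi'$ on the other edges of $Z$.

Put $\Lambda=\Delta^{r+4\rho+1}$, which bounds the size of a ball of radius
$r+4\rho$. Apart from $O(|Z|)$, the slow case takes time at most
$(\Lambda|\mathcal C|)^a$ for an absolute constant $a$.

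\medskip\noindent\emph{The expected cost of the slow case.}
Let $I$ be a maximal subset of $\mathcal C$ with pairwise distances greater
than $2\rho$. Every vertex of $\mathcal C$ is within distance $2\rho$ of $I$.
Hence $|\mathcal C|\le\Lambda|I|$, and $I\cup\{u\}$ is connected in the graph
that joins two vertices at distance at most $r+4\rho$. By
Proposition~\ref{prop:trees}, there are at most $2(\ee\Lambda)^k$ candidates
for $I$ of size $k$. The factor two accounts for whether $u\in I$.

For a fixed candidate, the events $\{v\in B\cup B'\}$ with $v\in I$ depend on
disjoint sets of seeds, by Lemma~\ref{lem:local}. By Lemma~\ref{lem:bad}, each
has probability at most $2\xi$. Thus
\begin{equation}\label{eq:slow}
\E\bigl[(\Lambda|\mathcal C|)^a\bigr]
\le\sum_{k\ge1}(\Lambda^2k)^a\cdot2(\ee\Lambda)^k(2\xi)^k
\le\sum_{k\ge1}\bigl(\Lambda^{3a+3}\xi\bigr)^k .
\end{equation}
Now $\ln\Lambda=O(\gamma^{-2}\ln(1/\gamma)\ln\Delta)$, whereas
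$\ln(1/\xi)=\Omega(\gamma^{30}\Delta)$. The function $\Delta/\ln\Delta$ is
increasing in our range and $\Delta\ge\gamma^{-33}$, so
\[
\frac{\ln(1/\xi)}{\ln\Lambda}=\Omega\Bigl(\frac1{\gamma\ln^2(1/\gamma)}\Bigr).
\]
This is at least $3a+4$ for small $\gamma$. The sum in~\eqref{eq:slow} is then
at most $1$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Let $\gamma=\eps/C$, where $C\ge400$ is a sufficiently large constant. We
maintain $\psi$ by Lemma~\ref{lem:psi-update}. Its blank edges form a graph $W$
of maximum degree at most $7h$, by Lemma~\ref{lem:repair}. We color $W$ from a
reserve palette of $70h$ new colors, and we record which reserve colors are
used at each vertex.

After an update, we first free the colors of the edges that have left $W$. Each
edge that has entered $W$ then draws uniform reserve colors until it finds one
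that is free at both ends. At most $14h$ colors are blocked, so each draw
succeeds with probability at least $4/5$. The expected time is proportional to
the number of changes in $\psi$. The resulting coloring is always proper, and
it uses at most $q+70h\le(1+\eps)\Delta$ colors.
\end{proof}

\section{Sensitivity of edge coloring}\label{sec:sens}

We now prove Theorem~\ref{thm:sens-informal} in the following form.

\begin{theorem}\label{thm:sens}
Let $C$, $\eps$ and $\Delta$ be as in Theorem~\ref{thm:dynamic}. There is a
randomized algorithm with sensitivity $(C/\eps)^{O(1)}$ that always outputs a
proper edge coloring with at most $(1+\eps)\Delta$ colors. On a graph with $m$
edges it runs in expected time $(C/\eps)^{O(1)}m$.
\end{theorem}

Only the reserve colors in Section~\ref{sec:main} depend on the order of the
updates. We replace them by a \emph{canonical coloring}. Give each pair of
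vertices an infinite sequence of independent uniform reserve colors. Process
the edges of $W$ in lexicographic order, and give each edge the first color of
its sequence that is not used on an earlier adjacent edge.

\begin{lemma}\label{lem:canonical}
If $W+e$ has maximum degree at most $7h$, then the canonical colorings of $W$
and $W+e$ differ on at most two edges in expectation.
\end{lemma}

\begin{proof}
Let $X_f$ indicate that the colorings differ on $f$, with $X_e=1$. Fix
$f\ne e$ and condition on the sequences of all earlier edges. Let $A$ and $A'$
be the sets of colors blocked for $f$ in the two runs. Then $|A\cap A'|\le14h$
and $|A\triangle A'|\le2\sum_gX_g$, where $g$ ranges over the earlier edges
adjacent to $f$.

The colorings agree on $f$ unless the first color of its sequence outside
$A\cap A'$ lies in $A\triangle A'$. This has probability at most
$|A\triangle A'|/(56h)$, so $\E X_f\le\sum_g\E X_g/(28h)$. Every edge has at
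most $14h$ neighbors. Summing over $f$ shows that $S=\sum_f\E X_f$ satisfies
$S\le1+S/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
We compute $\psi$ by inserting the edges one at a time, and we complete it by
the canonical coloring of its blank edges. The last step takes expected time
$O(1)$ per edge.

Run this algorithm on $G$ and $G-e$ with the same seeds and the same color
sequences. By Lemma~\ref{lem:psi-update}, the two repaired colorings differ on
$\poly(1/\gamma)$ edges in expectation. Condition on the seeds, and let $W$ and
$W'$ be the two graphs of blank edges. We can pass from $W$ to $W\cap W'$ and
then to $W'$ in $|W\triangle W'|$ single-edge steps, through graphs of maximum
degree at most $7h$. By Lemma~\ref{lem:canonical}, the two canonical colorings
differ on at most $2|W\triangle W'|$ edges in expectation.
\end{proof}

\subsection{Limits of the approach}

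A lower bound on $\Delta$ in terms of $\eps$ is necessary: when $\eps\Delta<1$,
a coloring with $(1+\eps)\Delta$ colors need not exist. We have not optimized
the exponent $33$. Our method does not reach $\Delta+1$ colors, since it needs
the probability of a bad vertex to be small compared with the inverse volume of
a ball. It also relies on the updates being independent of the seeds, so it
gives no bound on the update time against an adaptive adversary.

\end{document}
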